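\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{exe}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{The Burdzy--Pitman bound for any number of independent experts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $X_1,\dots,X_n$ be mutually independent conditional probabilities of one event. For every $n\ge2$ and $\delta\ge\frac56$ we prove the sharp inequality
$$\PP\Big(\max_{i,j}|X_i-X_j|\ge\delta\Big)\le 2\delta(1-\delta).$$
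The case $n=2$ was conjectured by Burdzy and Pitman and proved by Cichomski and Petrov. Thus, at these thresholds, any number of independent experts contradict one another no more often than two can. Some restriction on $\delta$ is necessary: for $n\ge3$ the inequality fails whenever $\frac12<\delta<2-\frac{\sqrt7}{2}$. The proof rests on an estimate for fractional matchings in a bipartite graph of conflicting opinions.
\end{abstract}

\section{Introduction}

A random vector $(X_1,\dots,X_n)$ on a probability space $(\Omega,\mathcal F,\PP)$ is called \emph{coherent} \cite{DDM} if
$$X_i=\PP(A\,|\,\mathcal G_i),\qquad i=1,\dots,n,$$
for some event $A$ and some $\sigma$-fields $\mathcal G_i\subset\mathcal F$. One thinks of $X_i$ as the opinion of the $i$-th expert about $A$. For a threshold $\delta\in(\frac12,1]$ we study the event
$$D=\Big\{\max_{i,j}|X_i-X_j|\ge\delta\Big\},$$
on which some two experts disagree radically.

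Burdzy and Pal \cite{BPal} showed that for $n=2$ the largest possible value of $\PP(D)$ is $\frac{2(1-\delta)}{2-\delta}$. Cichomski and Os\k{e}kowski \cite{CO} found the answer for all $n$, namely $\min\{\frac{n(1-\delta)}{2-\delta},1\}$. It grows linearly in $n$ until it reaches $1$.

We are concerned with independent opinions, which economists study under the name of private private information \cite{HST}. Put
$$M_n(\delta)=\sup\big\{\PP(D):\ (X_1,\dots,X_n)\text{ is coherent and }X_1,\dots,X_n\text{ are mutually independent}\big\}.$$
Burdzy and Pitman \cite{BPit} conjectured that $M_2(\delta)=2\delta(1-\delta)$. Cichomski and Petrov \cite{CP} proved this by counting large degree differences in bipartite graphs, and Onishchenko \cite{On} recently solved the analogous counting problem for simple graphs. For $n\ge3$, these results bound $M_n(\delta)$ only through \cite{CO} or through a union bound over pairs. Both bounds grow with $n$, and we are not aware of a better one in the literature. Our main result shows that for large thresholds there is no growth at all.

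\begin{thm}\label{main}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] If $\delta\in[\frac56,1]$, then $M_n(\delta)=2\delta(1-\delta)$.
\item[(ii)] If $\delta\in(\frac34,1]$, then $M_n(\delta)\le2(1-\delta)$.
\item[(iii)] If $n\ge3$ and $\delta\in(\frac12,1]$, then $M_n(\delta)\ge3\sqrt\delta\,(1-\sqrt\delta)$. In particular, $M_n(\delta)>2\delta(1-\delta)$ for $\frac12<\delta<\delta_0:=2-\frac{\sqrt7}{2}\approx0.677$.
\end{enumerate}
\end{thm}

Part (i) also extends the degree inequality of \cite{CP} to hypergraphs. Let $H\subset V_1\times\dots\times V_n$ be an $n$-partite hypergraph with parts of arbitrary finite sizes, and for $v\in V_i$ let $d(v)=\deg(v)/\prod_{j\ne i}|V_j|$. If $(v_1,\dots,v_n)$ is a uniformly random tuple and $A$ is the event that it lies in $H$, then the variables $d(v_i)=\PP(A\,|\,v_i)$ are independent. This gives the following.

\begin{cor}
For $\delta\in[\frac56,1]$, at most $2\delta(1-\delta)|V_1|\cdots|V_n|$ tuples $(v_1,\dots,v_n)\in V_1\times\dots\times V_n$ satisfy $\max_{i,j}|d(v_i)-d(v_j)|\ge\delta$.
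\end{cor}

Theorem \ref{main} disproves the literal extension of the Burdzy--Pitman conjecture to all $n$ and all $\delta>\frac12$, and proves it for $\delta\ge\frac56$. It does not determine $M_n(\delta)$ for $n\ge3$ and $\delta<\frac56$. We expect that $\delta_0$ is the true transition point, but we have not been able to prove this.

\begin{conj}\label{conj}
For $n\ge3$ and $\delta\in[\frac23,1]$ we have $M_n(\delta)=\max\big\{2\delta(1-\delta),\,3\sqrt\delta(1-\sqrt\delta)\big\}$.
\end{conj}

We now explain the method. Throughout the paper, $\eps=1-\delta$. Suppose that each $X_i$ takes finitely many values. The \emph{disagreement graph} $\Gamma$ has a vertex $(i,x)$ of weight $\PP(X_i=x)$ whenever this weight is positive and either $x\ge\delta$ (a \emph{high} vertex) or $x\le\eps$ (a \emph{low} vertex). This vertex \emph{belongs} to expert $i$, and it \emph{occurs} if $X_i=x$. A high vertex $(i,x)$ is joined to a low vertex $(j,y)$ if $i\neq j$ and $x-y\ge\delta$. Thus $\Gamma$ is bipartite, and $D$ is the event that both ends of some edge occur.

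A \emph{fractional matching} is a function $\varphi\ge0$ on the edges such that the \emph{load} $\sum_{e\ni w}\varphi(e)$ of each vertex $w$ is at most its weight. If the two are equal, $w$ is \emph{saturated}. Let $b_i$ and $c_i$ be the total loads of the high and of the low vertices of expert $i$, and put
$$t=\sum_e\varphi(e)=\sum_ib_i=\sum_ic_i,\qquad \Delta=\frac{t^2}{2}-\sum_ib_ic_i.$$
We call $t$ the \emph{size} of $\varphi$. We shall see that $\Delta\ge0$. It measures how far $\varphi$ is from a symmetric matching between just two experts.

\begin{thm}\label{match}
Let $X_1,\dots,X_n$ be coherent, independent and finitely valued, and let $\varphi$ be a fractional matching in $\Gamma$. If $\eps<\frac14$, then $t\le2\eps$. If $\eps\le\frac16$, then
\begin{equation}\label{stab}
t+3\Delta\le2\eps.
\end{equation}
\end{thm}

In Section 2 we prove Theorem \ref{match} and give the examples behind the lower bounds in Theorem \ref{main}. In Section 3 we pass from matchings to vertex covers. This gives $\PP(D)\le t$ at once for a maximum matching, and a closer analysis improves the estimate to $\PP(D)\le t-t^2/2+2\Delta$. The term $2\Delta$ bounds what the additional experts can gain, and \eqref{stab} shows that they lose at least as much. The idea of using a small vertex cover comes from \cite{CP}: although it is not phrased in this way, Lemma 2.1 there constructs such a cover for two experts.

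\section{Size of fractional matchings in the disagreement graph}

In this section $X_1,\dots,X_n$ are coherent, independent and finitely valued. We enlarge the probability space by independent uniform variables $U_1,\dots,U_n$ on $[0,1]$, jointly independent of $A$ and of the $X_i$. The $\sigma$-fields $\mathcal H_i=\sigma(X_i,U_i)$ are independent, and $X_i=\PP(A\,|\,\mathcal H_i)$.

Coherence enters only through the next lemma. It is a form of the known necessary conditions for coherence \cite{DDM,ABST}, and its proof follows the argument used in \cite[Section 3]{BPit} for two experts.

\begin{lemma}\label{trade}
Let $B_i,C_i\in\mathcal H_i$ for each $i$, and put $N=\sum_i\one_{B_i}$ and $N'=\sum_i\one_{C_i}$. Then
$$\EE\min(N,N')\le\sum_i\EE\big[(1-X_i)\one_{B_i}\big]+\sum_i\EE\big[X_i\one_{C_i}\big].$$
\end{lemma}

\begin{proof}
Take expectations in $\min(N,N')\le N\one_{A^c}+N'\one_A$.
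\end{proof}

Given a fractional matching $\varphi$, we realize it by events. For every edge $e$ and each of its ends $(i,x)$, choose an event $F_{i,e}\in\mathcal H_i$ with $F_{i,e}\subset\{X_i=x\}$ and $\PP(F_{i,e})=\varphi(e)$. Since loads do not exceed weights, we can make these events pairwise disjoint for each fixed $i$. Let $B_i$ be the union of those $F_{i,e}$ that come from high ends, and $C_i$ the union of those that come from low ends. Then $B_i\cap C_i=\emptyset$, $\PP(B_i)=b_i$ and $\PP(C_i)=c_i$. An edge $e$ joining $(i,x)$ to $(j,y)$ contributes $\varphi(e)(1-x+y)\le\eps\varphi(e)$ to the right side of Lemma \ref{trade}. Hence
\begin{equation}\label{key}
\EE\min(N,N')\le\eps t.
\end{equation}

\begin{lemma}\label{star}
For every fractional matching and every $j$ we have $c_j\le\log(1/\delta)$. Moreover, for $i\ne j$, the edges from high vertices of $i$ to low vertices of $j$ have total $\varphi$-mass at most $\eps$.
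\end{lemma}

\begin{proof}
In each case, restrict $\varphi$ to the edges in question and let $t$ be the size of the restriction. In the first case its high ends belong to experts other than $j$, so
$$\EE\min(N,N')=t\Big(1-\prod_{i\ne j}(1-b_i)\Big)\ge t(1-e^{-t}).$$
In the second case $\EE\min(N,N')=t^2$. Now apply \eqref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{match}]
We may assume that $t>0$. Write $\sigma_i=b_i+c_i$ and $d_i=b_i-c_i$. An edge has at most one end at any given expert, so $0\le\sigma_i\le t$. Also $\sum_i\sigma_i=2t$. Since $4b_ic_i=\sigma_i^2-d_i^2$, we have $\Delta=\Delta_1+\Delta_2$, where
$$\Delta_1=\frac14\sum_i\sigma_i(t-\sigma_i)\ge0,\qquad\Delta_2=\frac14\sum_id_i^2\ge0.$$

All nonnegative integers $k,l$ satisfy
$$\min(k,l)\ge kl-\binom k2l-k\binom l2=\frac{kl(4-k-l)}{2}.$$
Indeed, equality holds if $kl=0$ or $k+l\le3$, and otherwise the right side is at most $0$. Let $Y=\sum_ib_ic_i$. By independence and $B_i\cap C_i=\emptyset$, we have $\EE NN'=t^2-Y$ and
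$$\EE\binom N2N'=\frac12\sum_jc_j\Big((t-b_j)^2+b_j^2-\sum_ib_i^2\Big)=\frac{t^3}2-tY+\sum_ib_i^2c_i-\frac t2\sum_ib_i^2.$$
The formula for $\EE N\binom{N'}2$ is symmetric. Using \eqref{key} and $b_i^2+c_i^2=2b_ic_i+d_i^2$, we obtain
\begin{align}
\eps t&\ge\frac{t^2}2+(1-2t)\Delta+\sum_ib_ic_i(t-\sigma_i)+\frac t2\sum_id_i^2\notag\\
&=\frac{t^2}2+(1-2t)\Delta+\frac14\sum_i\sigma_i^2(t-\sigma_i)+\frac14\sum_id_i^2(t+\sigma_i).\label{poly}
\end{align}
If $t\le\frac12$, all terms are nonnegative, and so $t\le2\eps$. When $\eps<\frac14$, a matching of size greater than $2\eps$ could be scaled down to one of size in $(2\eps,\frac12]$, which we have just excluded. This proves the first assertion.

For the second assertion we need the estimate
\begin{equation}\label{third}
\frac14\sum_i\sigma_i^2(t-\sigma_i)\ge\frac t2\Delta_1-\frac{2\Delta_1^2}{t}.
\end{equation}
Put $y_i=\sigma_i/t\in[0,1]$ and $z=\sum_iy_i^2-1=1-4\Delta_1/t^2\le1$. Then \eqref{third} reads
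$$\sum_iy_i^2(1-y_i)\ge\frac{z(1-z)}2,$$
which is trivial for $z\le0$. For $z>0$, the numbers $y_i^2$ lie in $[0,1]$ and sum to $1+z$, so they are majorized by $(1,z,0,\dots,0)$. Convexity of $x\mapsto x^{3/2}$ gives $\sum_iy_i^3\le1+z^{3/2}$. Therefore $\sum_iy_i^2(1-y_i)\ge z(1-\sqrt z)\ge z(1-z)/2$, and \eqref{third} follows.

The last term of \eqref{poly} is at least $\frac t2\Delta_2$. Together with \eqref{third} and $\Delta_1\le\Delta$, this yields
\begin{equation}\label{almost}
\eps t\ge\frac{t^2}2+\Delta\Big(1-\frac{3t}2-\frac{2\Delta}t\Big).
\end{equation}
Now let $\eps\le\frac16$. Then $t\le\frac13$, so \eqref{poly} gives $\frac t6\ge\frac{t^2}2+\frac\Delta3$, that is, $2\Delta/t\le1-3t$. The bracket in \eqref{almost} is therefore at least $\frac{3t}2$, and \eqref{stab} follows.
\end{proof}

The following examples supply all the lower bounds. The first is the extremal pair of \cite{BPit} when $m=2$.

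\begin{exe}\label{and}
Let $2\le m\le n$ and $q=\delta^{1/(m-1)}$. Take independent events $W_1,\dots,W_m$ of probability $q$ and let $A=W_1\cap\dots\cap W_m$. For $i\le m$ put $X_i=\PP(A\,|\,\sigma(W_i))=\delta\one_{W_i}$, and for $i>m$ put $X_i=\PP(A)$. The event $D$ occurs whenever some but not all of the $W_i$ occur. Hence
$$M_n(\delta)\ge1-q^m-(1-q)^m.$$
For $m=2$ the right side is $2\delta(1-\delta)$, and $\Gamma$ has a fractional matching of size $2\eps$, so Theorem \ref{match} is sharp. For $m=3$ the right side is $3q(1-q)$ with $q=\sqrt\delta$. For $\delta<1$, this exceeds $2q^2(1-q^2)$ exactly when $2q(1+q)<3$, that is, when $\delta<\delta_0$. This proves Theorem \ref{main}(iii).
\end{exe}

\begin{exe}
The formula in Conjecture \ref{conj} cannot hold down to $\delta=\frac12$. Let $\xi_1,\xi_2,\xi_3$ be independent, with values $-1,0,1$ taken with probabilities $p,1-2p,p$, where $0<p<\frac12$. Let $A=\{\xi_1+\xi_2+\xi_3>0\}$ and $X_i=\PP(A\,|\,\xi_i)$. The values of $X_i$ at $\xi_i=1$ and at $\xi_i=-1$ differ by $\delta=1-2p+2p^2$, and both signs appear with probability $6p^2(1-p)$. As $p\to\frac12$, we have $\delta\to\frac12$ and this probability tends to $\frac34$, whereas $3\sqrt\delta(1-\sqrt\delta)\to0.621\ldots$
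\end{exe}

\section{Proof of the Burdzy--Pitman bound for many experts}

We begin with a discretization, as in \cite{BPal,BPit,CP}. Independence allows us to keep the threshold unchanged.

\begin{prop}\label{finite}
The supremum defining $M_n(\delta)$ may be restricted to finitely valued $X_1,\dots,X_n$.
\end{prop}

\begin{proof}
Enumerate the countable set $Z$ of all atoms of the laws of $X_1,\dots,X_n$. Partition $[0,1]$ into the first $m$ points of $Z$ and what remains of the dyadic intervals of length $2^{-m}$. Let $X_i^{(m)}$ be the conditional probability of $A$ given the cell that contains $X_i$; this is also the conditional expectation of $X_i$ given that cell. The $X_i^{(m)}$ are coherent, independent and finitely valued. Almost surely $|X_i^{(m)}-X_i|\le2^{-m}$, and $X_i^{(m)}=X_i$ for all large $m$ if $X_i\in Z$.

By independence, for $i\ne j$ the equality $X_i-X_j=\delta$ almost surely forces $X_i,X_j\in Z$. So almost surely on $D$ we have $\max_{i,j}|X_i^{(m)}-X_j^{(m)}|\ge\delta$ for all large $m$. Fatou's lemma completes the proof.
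\end{proof}

From now on the $X_i$ are finitely valued. Let
$$\eta=\PP\Big(\max_iX_i\ge\delta\Big),\qquad\ell=\PP\Big(\min_iX_i\le\eps\Big)$$
be the probabilities that some high vertex occurs and that some low vertex occurs. They cannot both be large.

\begin{lemma}\label{orient}
If $\eps\le\frac16$ and $\eta>\delta$, then $\ell\le\frac{13}{20}$.
\end{lemma}

\begin{proof}
Suppose not. By continuity we can choose $\theta,\theta'\in[0,1]$ so that the events $B_i=\{X_i\ge\delta,\,U_i\le\theta\}$ and $C_i=\{X_i\le\eps,\,U_i\le\theta'\}$ satisfy $\PP(\bigcup_iB_i)=\frac56$ and $\PP(\bigcup_iC_i)=\frac{13}{20}$. By independence, $\sum_i\PP(B_i)\le\log6$ and $\sum_i\PP(C_i)\le\log\frac{20}7$. Lemma \ref{trade} gives
$$\frac{29}{60}=\frac56+\frac{13}{20}-1\le\EE\min(N,N')\le\frac16\log\frac{120}7.$$
This is false, because $\log\frac{120}7<2.9$.
\end{proof}

We use the weighted K\H{o}nig--Egerv\'ary theorem, a special case of the max-flow min-cut theorem (see \cite[Chapter 21]{Sch}). It states that in a finite bipartite graph with nonnegative vertex weights, the maximum size of a fractional matching equals the minimum weight of a set of vertices meeting every edge. Let $S$ be such a minimum cover and $\varphi$ any maximum fractional matching. The size of $\varphi$ is at most the total load on $S$, which is at most the weight of $S$, and both inequalities must be equalities. Hence every vertex of $S$ is saturated, and every edge with $\varphi(e)>0$ has exactly one end in $S$.

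\begin{proof}[Proof of Theorem \ref{main}]
By Example \ref{and}, only the upper bounds in (i) and (ii) remain. Adding an expert with the constant opinion $\PP(A)$ can only enlarge $D$, so we assume that $n\ge3$.

Let $S$ be a minimum cover of $\Gamma$ and let $t$ be its weight. On $D$, some vertex of $S$ occurs together with a vertex of the opposite type that belongs to another expert. By independence,
$$\PP(D)\le t\max(\eta,\ell).$$
Since $t\le2\eps$ by Theorem \ref{match}, this proves (ii). It also proves (i) when $\max(\eta,\ell)\le\delta$.

So let $\eps\le\frac16$ and $\max(\eta,\ell)>\delta$. Replacing $A$ by $A^c$ and each $X_i$ by $1-X_i$ exchanges high and low vertices and preserves $D$. We may therefore assume that $\eta>\delta$. Then
$$\ell\le\frac{13}{20},\qquad t\le\frac13.$$

\medskip
\noindent\emph{Step 1: choice of the matching.}
Take a maximum fractional matching and number the experts so that $c_1\ge c_2\ge\dots\ge c_n$. Among all maximum fractional matchings with the same load on each low vertex, let $\varphi$ be one that minimizes $b_1+b_2$. Let $F_{i,e}$, $B_i$, $C_i$ be the events associated with $\varphi$ in Section 2.

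Let $u$ be the $\varphi$-mass of the edges from high vertices of expert $1$ to low vertices of expert $2$. Let $v$ be the mass of the edges from high vertices of expert $2$ to low vertices of expert $1$. By Lemma \ref{star},
\begin{equation}\label{small}
u,v\le\frac16,\qquad c_1\le\log\frac65<\frac15.
\end{equation}
Put $\kappa=\prod_{k\ge3}(1-b_k-c_k)$. In the next two steps we show that
\begin{equation}\label{claim}
\PP(D)\le1-\prod_j(1-c_j)-uv\kappa.
\end{equation}

\medskip
\noindent\emph{Step 2: low vertices of the cover.}
Let $r_j$ be the weight of the low vertices of $S$ that belong to expert $j$, and let $s=t-\sum_jr_j$ be the weight of the high vertices of $S$. The edges with high end in $S$ have total mass $s$, and they carry all the load of the low vertices outside $S$. Thus $c_j=r_j+f_j$, where $f_j\ge0$ and $\sum_jf_j=s$. Let $u'$ and $v'$ be the parts of $u$ and $v$ carried by edges with low end in $S$. Then $(u-u')+(v-v')\le s$.

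Let $R$ be the event that some low vertex of $S$ occurs, and put $\pi=\PP(R)=1-\prod_j(1-r_j)$. Consider the event $F$ on which the following three things happen:
\begin{itemize}
\item $F_{1,e}$ occurs for some edge $e$ counted in $v'$;
\item $F_{2,e}$ occurs for some edge $e$ counted in $u'$;
\item $B_k\cup C_k$ does not occur for any $k\ge3$.
\end{itemize}
We have $F\subset R$ and $\PP(F)=u'v'\kappa$. Almost surely on $F$, the occurring vertices of experts $1$ and $2$ are low, and every occurring vertex of an expert $k\ge3$ is unsaturated.

We claim that $\PP(F\cap D)=0$. Otherwise both ends of some edge $e'$ occur on a part of $F$ of positive probability. The high end of $e'$ belongs to an expert $k\ge3$ and is unsaturated. If the low end also belongs to an expert other than $1$ and $2$, it is unsaturated too, and we can increase $\varphi(e')$. This contradicts maximality. If the low end belongs to expert $1$ or $2$, it is also the low end of an edge $e$ between experts $1$ and $2$ with $\varphi(e)>0$. Moving a little mass from $e$ to $e'$ preserves the loads of all low vertices and decreases $b_1+b_2$. This contradicts the choice of $\varphi$. Hence
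\begin{equation}\label{onR}
\PP(D\cap R)\le\pi-u'v'\kappa.
\end{equation}

\medskip
\noindent\emph{Step 3: high vertices of the cover.}
Let $K_i$ be the event that, among the experts other than $i$, some low vertex occurs but no low vertex of $S$ does. If $K_i$ holds and no low vertex of $S$ belonging to $i$ occurs, then some low vertex occurs while $R$ fails. Hence $(1-r_i)\PP(K_i)\le\ell-\pi$. Note also that $r_i\le\pi\le\frac13$.

On $D\setminus R$, a high vertex of $S$ belonging to some expert $i$ occurs together with $K_i$. By independence,
\begin{equation}\label{offR}
\PP(D\setminus R)\le s\,\frac{\frac{13}{20}-\pi}{1-\pi}\le s\Big(1-\frac7{20}(1+\pi+\pi^2)\Big).
\end{equation}
On the other hand, $1-c_j\le(1-r_j)(1-f_j)$ and $s\le t-\pi\le\frac13-\pi$. Therefore
$$1-\prod_j(1-c_j)-\pi\ge(1-\pi)\Big(1-\prod_j(1-f_j)\Big)\ge(1-\pi)\Big(s-\frac{s^2}2\Big)\ge s(1-\pi)\Big(\frac56+\frac\pi2\Big).$$
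By \eqref{small}, we also have $(uv-u'v')\kappa\le(u-u')v+u'(v-v')\le s/6$. So the right side of \eqref{claim} exceeds the sum of the bounds \eqref{onR} and \eqref{offR} by at least
$$s\Big[(1-\pi)\Big(\frac56+\frac\pi2\Big)-\frac16-1+\frac7{20}(1+\pi+\pi^2)\Big]=s\,\frac{1+\pi-9\pi^2}{60}.$$
This is nonnegative for $0\le\pi\le\frac13$, which proves \eqref{claim}.

\medskip
\noindent\emph{Step 4: comparison with $\Delta$.}
Put
$$a=c_1-c_2,\qquad\rho=\sum_{k\ge3}c_k,\qquad\beta_1=c_1-v,\qquad\beta_2=c_2-u,\qquad\beta=\beta_1+\beta_2.$$
Thus $\beta_j$ is the mass of the edges from high vertices of the experts $k\ge3$ to low vertices of expert $j$. It follows that $\sum_{k\ge3}b_k\le\beta+\rho$, and so $\kappa\ge1-\beta-2\rho$. Since $t=c_1+c_2+\rho$, we also have
$$1-\prod_j(1-c_j)\le1-(1-c_1)(1-c_2)(1-\rho)=t-\frac{t^2}2+\frac{a^2+\rho^2}2+c_1c_2+c_1c_2\rho.$$
Write $Q=c_1c_2-uv=c_1\beta_2+u\beta_1$. As $c_1\ge c_2\ge u$, we have $Q\ge u\beta$, and hence $uv\beta\le vQ\le Q/6$. Moreover, $c_1c_2\rho+2uv\rho\le3c_1c_2\rho\le\frac35c_2\rho$ by \eqref{small}. So \eqref{claim} gives
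\begin{equation}\label{upper}
\PP(D)\le t-\frac{t^2}2+T,\qquad\text{where }\ T=\frac{a^2+\rho^2}2+\frac76Q+\frac35c_2\rho.
\end{equation}

Next we bound $\Delta$ from below. In the sum $\sum_ib_ic_i$, each edge $e$ contributes $\varphi(e)c_i$, where $i$ is the expert at its high end. Splitting the edges into the four classes of masses $u$, $v$, $\beta$ and $\rho$, we find
$$\sum_ib_ic_i\le c_1u+c_2v+c_3\beta+c_1\rho=2c_1c_2+c_1\rho-W,$$
where $W=(c_2-c_3)\beta_1+(c_1-c_3)\beta_2\ge0$. Consequently,
\begin{equation}\label{lower}
\Delta\ge\frac{a^2+\rho^2}2+c_2\rho+W.
\end{equation}

Observe that $Q=W+c_3(\beta_1+\beta_2)-\beta_1\beta_2$. The expression $c_3(\beta_1+\beta_2)-\beta_1\beta_2$ is affine in each of $\beta_1\in[0,c_1]$ and $\beta_2\in[0,c_2]$, and it is at most $c_1c_3$ at all four corners of this rectangle. Hence
$$Q\le W+c_1c_3=W+ac_3+c_2c_3.$$
Combining this with \eqref{lower}, and using $\rho\ge c_3$ and $c_2\ge c_3$, we get
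\begin{align*}
2\Delta-T&\ge\frac{a^2+\rho^2}2+\frac56W+\frac75c_2\rho-\frac76ac_3-\frac76c_2c_3\\
&\ge\frac{a^2}2-\frac76ac_3+\frac{11}{15}c_3^2\ \ge\ 0.
\end{align*}
The last inequality holds because $\frac{49}{36}<\frac{22}{15}$. Thus \eqref{upper} gives $\PP(D)\le t-t^2/2+2\Delta$.

Finally, \eqref{stab} gives $2\Delta\le\frac23(2\eps-t)$, and $\frac23\le1-\eps-\frac t2$. Therefore
$$\PP(D)\le t-\frac{t^2}2+(2\eps-t)\Big(1-\eps-\frac t2\Big)=2\eps(1-\eps)=2\delta(1-\delta),$$
as required.
\end{proof}

\begin{rem}
For $n=2$ the same framework recovers the theorem of \cite{CP} for every $\delta>\frac12$. The graph $\Gamma$ then splits into two parts. One consists of the high vertices of expert $1$ and the low vertices of expert $2$, and the other consists of the remaining vertices. A minimum cover has weights $u$ and $v$ in these parts, and $u,v\le\eps$ by Lemma \ref{star}. The vertices of either expert have weight at least $u$ in the first part and at least $v$ in the second. So a vertex in the first part has an occurring neighbour with probability at most $1-v$, and symmetrically for the second part. Hence $\PP(D)\le u(1-v)+v(1-u)\le2\eps(1-\eps)$.
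\end{rem}

\end{document}
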